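\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\SS{\mathfrak{S}}
\def\g{\mathfrak{g}}
\def\h{\mathcal{H}}
\def\O{\mathcal{O}}
\def\wR{\widetilde{R}}
\def\sx{\mathsf{x}}
\def\sz{\mathsf{z}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title[Invariant rings with no moment graph]{Rings of invariants of the dot action with no moment graph}
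\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular semisimple Hessenberg variety, and let $W_K$ be a parabolic subgroup of the Weyl group, acting on $H^\ast(X)$ by the dot action. When $X$ is the toric variety of Weyl chambers, $H^\ast(X)^{W_K}$ is the cohomology ring of a toric orbifold. Horiguchi, Masuda, Shareshian and Song asked, for arbitrary $X$, for a quotient moment graph describing $H^\ast(X)^{W_K}$ and for a variety with an equivariantly formal torus action realizing it. We show that these do not exist in general. Our examples are of type $A$. The Hessenberg space has one more root than the toric one, and $W_K$ has order two. In these examples $H^\ast(X)^{W_K}$ is not the associated graded ring of any reduced algebra. Hence every torus action on every variety with this cohomology ring has infinitely many fixed points.
\end{abstract}

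\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\g$ be a complex semisimple Lie algebra with Borel subalgebra $\mathfrak b$, simple roots $\alpha_i$, simple reflections $s_i$ and Weyl group $W$. A \emph{Hessenberg space} is a $\mathfrak b$-submodule $\h\subseteq\g$ containing $\mathfrak b$. For regular semisimple $s\in\g$, the Hessenberg variety
\[
\Hess(s,\h)=\{gB\in G/B\mid \mathrm{Ad}(g^{-1})s\in\h\}
\]
is smooth and carries a torus action with finitely many fixed points, as shown by De Mari, Procesi and Shayman in \cite{MPS}. By \cite{GKM}, its equivariant cohomology is a ring of functions from the vertices of a moment graph to a polynomial ring $S$. This ring is a free $S$-module, and its quotient by the augmentation ideal $S_+$ is the ordinary cohomology ring. Tymoczko used this description in \cite{Tym} to define the \emph{dot action} of $W$.

Given a set $K$ of indices, put $W_K=\langle s_k\mid k\in K\rangle$. Brosnan--Chow \cite{BroCho} identified the Betti numbers of $H^\ast(\Hess(s,\h))^{W_K}$ in type $A$ with those of a regular Hessenberg variety, and Balibanu--Crooks \cite{BalCro} identified the rings in all types. Regular Hessenberg varieties usually have little torus symmetry. However, for
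\[
\h_1=\mathfrak b\oplus\bigoplus_i\g_{-\alpha_i}
\]
the symmetry can be restored by changing the variety. Extending work of Blume \cite{Blu}, Horiguchi, Masuda, Shareshian and Song proved in \cite{HMSS}, in the classical types, that $H^\ast(\Hess(s,\h_1))^{W_K}$ is the cohomology ring of the toric orbifold of a partitioned weight polytope. Their questions on other root systems and other polytopes were taken up by Gui--Hu--Liu \cite{GHL} and Crowley--Gong--Simpson \cite{CGS}.

The last problem in \cite[Section 8.3]{HMSS} concerns an arbitrary Hessenberg space. It asks for a \emph{quotient moment graph} whose ring of functions describes $H^\ast(\Hess(s,\h))^{W_K}$, and for a variety with an equivariantly formal torus action giving rise to this graph. We know of no earlier answer. Besides $\h=\h_1$, a model with finitely many fixed points exists when $K=\emptyset$ and when $\h=\g$. One also exists in type $A$ when $W_K=W$, coming from the circle action on a regular nilpotent Hessenberg variety (see \cite{AHHM}). We show that adding one root to $\h_1$ can rule out every such model.

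\begin{theorem}\label{main}
Let $p,q\ge 8$ and $n=p+q+3$. In type $A_{n-1}$, let
\[
\h=\h_1\oplus\g_{-\alpha_{p+1}-\alpha_{p+2}},
\]
and let $|K|=1$. Then $H^\ast(\Hess(s,\h);\CC)^{W_K}$ is not the associated graded ring of any reduced filtered commutative $\CC$-algebra.
\end{theorem}

\begin{corollary}\label{cor_main}
Let $\h$ and $K$ be as in Theorem \ref{main}, and let $R=H^\ast(\Hess(s,\h);\QQ)^{W_K}$.
\begin{enumerate}
\item Let $\Gamma$ be a finite set, $S$ a positively graded polynomial ring over $\QQ$, and $\mathcal R\subseteq\Map(\Gamma,S)$ a graded $S$-subalgebra that is free over $S$. Then the graded rings $\mathcal R/S_+\mathcal R$ and $R$ are not isomorphic.
\item If $Z$ is a complex algebraic variety with $H^\ast(Z;\QQ)\cong R$ as graded rings, then every algebraic torus action on $Z$ has infinitely many fixed points.
\end{enumerate}
\end{corollary}

So the problem has a negative answer, whatever graph, labels and torus one chooses. The freeness in (1) is the algebraic form of equivariant formality. By \cite{BalCro}, part (2) applies to every variety with the cohomology ring of a certain regular Hessenberg variety. We do not classify the pairs $(\h,K)$ for which a model exists, and we have not tried to lower the bound $8$.

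That a graded algebra need not come from a finite set of points is classical; see \cite{GGR}. The obstruction here is the following. Much of $R$ resembles a Stanley--Reisner ring, and syzygies force most of its quadratic monomial relations to survive in any deformation, as in \cite{AC}. This attaches constants to the deformation. The difference of two of them is the extra equivariant parameter that the toric orbifold of \cite{HMSS} acquires along the reflecting hyperplane. It must be nonzero if the deformation is reduced. On the other hand, $\Hess(s,\h)$ contains many copies of the flag variety of $\CC^3$, and these force it to vanish.

Section \ref{sec_def} contains the commutative algebra. We study the ring $R$ in Sections \ref{sec_hess} and \ref{sec_poly}, and prove Theorem \ref{main} in Section \ref{sec_proof}. Section \ref{sec_open} lists some open questions.

\section{Reduced deformations}\label{sec_def}

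From now on, cohomology has complex coefficients, and a class in $H^{2j}$ has \emph{degree} $j$. All algebras are commutative.

\subsection{Deformations from moment graphs}

\begin{definition}
Let $A$ be a finite dimensional graded algebra. A \emph{deformation} of $A$ is an algebra $\O$ with an exhaustive multiplicative filtration $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ and an identification $\gr\O=A$. A \emph{lift} of $\pi\in A_d$ is an element $\tilde\pi\in F_d$ with class $\pi$. The \emph{symbol} of an element of $F_d\setminus F_{d-1}$ is its class in $A_d$.
\end{definition}

A reduced deformation is a product of copies of $\CC$, so its quotients and subalgebras are reduced.

\begin{proof}[Proof of Corollary \ref{cor_main}, assuming Theorem \ref{main}]
(1) Suppose that $\mathcal R/S_+\mathcal R\cong R$, and extend scalars to $\CC$. The algebra $\mathcal R$ is reduced, and it is free of finite rank over $S$. As we are in characteristic zero, its discriminant is nonzero. Hence $\mathcal R/\mathfrak m\mathcal R$ is reduced for a general maximal ideal $\mathfrak m\subset S$. Filter this quotient by the images of the spaces $\mathcal R_{\le j}$. A homogeneous $S$-basis of $\mathcal R$ shows that the associated graded ring is $\mathcal R/S_+\mathcal R$. This contradicts Theorem \ref{main}.

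(2) Since $Z$ has no odd cohomology, $H_T^\ast(Z)$ is free over $S=H^\ast(BT)$, with quotient $H^\ast(Z)$. By the localization theorem it embeds in $H^\ast_T(Z^T)$. If $Z^T$ is finite, this last ring is $\Map(Z^T,S)$, and (1) applies.
\end{proof}

\subsection{Splitting a deformation}

\begin{lemma}\label{lem_split}
Let $\O$ be a reduced deformation of $A$. Let $\tilde\pi_i$ be lifts of finitely many classes $\pi_i\in A_{d_i}$. Assume that $\tilde\pi_i\tilde\pi_j=0$ for $i\ne j$, and that $\sum_i\dim A\pi_i=\dim A$. Then the following claims hold.
\begin{enumerate}
\item $\O=\bigoplus_i\O\tilde\pi_i$.
\item An element of $F_m$ annihilated by all $\tilde\pi_j$ with $j\ne i$ lies in $F_{m-d_i}\tilde\pi_i$.
\item With the quotient filtration, $\O/\Ann(\tilde\pi_i)$ is a reduced deformation of $A/\Ann(\pi_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\O$ as the ring of functions on a finite set. The $\tilde\pi_i$ have disjoint supports, so the sum of the ideals $\O\tilde\pi_i$ is direct. We have $\gr(\O\tilde\pi_i)\supseteq A\pi_i$. Comparing dimensions, we obtain (1) and $\gr(\O\tilde\pi_i)=A\pi_i$.

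An element as in (2) lies in $\O\tilde\pi_i$ by (1). Its symbol is thus a multiple of $\pi_i$, and (2) follows by induction on $m$. Finally, $\gr\Ann(\tilde\pi_i)\subseteq\Ann(\pi_i)$, and the two sides have the same dimension. This gives (3).
\end{proof}

\subsection{Deforming the flag variety of $\CC^3$}

The cohomology ring of the flag variety of $\CC^3$ is
\[
\Phi=\CC[\sx,\sz]/(\sx^2+\sx\sz+\sz^2,\ \sx^3).
\]
Also $\sz^3=0$ in $\Phi$. The next lemma says that the two cubic relations cannot be deformed independently.

\begin{lemma}\label{lem_cubics}
Let $L$ and $L'$ be finite dimensional graded algebras with $L_0=L'_0=\CC$. Let $\xi\in L_1$ and $\eta\in L'_1$ have nonzero squares. Let $\O$ be a deformation of $L\otimes\Phi\otimes L'$. Choose lifts of $\sx$ and $\sz$, denoted by the same letters, and lifts $\lambda$ of $\xi-\sx$ and $\rho$ of $\eta-\sz$. Suppose that $f$ and $g$ are monic cubic polynomials such that
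\[
f(\sx)\in\lambda F_1\quad\text{and}\quad g(\sz)\in\rho F_1 .
\]
Then the multiset of roots of $g$ is a translate of that of $f$.
\end{lemma}

\begin{proof}
Choose a complement $U$ to $\CC$ in $F_1$ containing $\sx,\sz,\lambda,\rho$. Identify $U$ with $L_1\oplus\CC\sx\oplus\CC\sz\oplus L'_1$ by taking symbols. Put $Q=\sx^2+\sx\sz+\sz^2$. In $\O$ we have $f(\sx)=\lambda r$, $g(\sz)=\rho r'$ and $Q=\ell$ for some $r,r',\ell\in\CC\oplus U$. So the polynomial
\[
P=f(\sx)-g(\sz)-\lambda r+\rho r'-(\sx-\sz)(Q-\ell)\in\mathrm{Sym}(U)
\]
vanishes in $\O$. It has degree at most two, so its quadratic part $P_2$ is a relation in $L\otimes\Phi\otimes L'$. Therefore
\[
P_2=P_L+cQ+P_{L'},
\]
where $c\in\CC$, and $P_L\in\mathrm{Sym}^2L_1$ and $P_{L'}\in\mathrm{Sym}^2L'_1$ are relations in $L$ and $L'$.

We claim that $P_L=P_{L'}=0$. Set $\sz=\sx$. The linear parts of $r$ and $r'$ become $r_L+a\sx+r_{L'}$ and $r'_L+a'\sx+r'_{L'}$, where the subscripts indicate the summands of $U$. For some $e\in\CC$, we get
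\[
P_L+3c\sx^2+P_{L'}=e\sx^2-(\xi-\sx)(r_L+a\sx+r_{L'})+(\eta-\sx)(r'_L+a'\sx+r'_{L'}).
\]
The component in $L_1\otimes L'_1$ gives $\xi\otimes r_{L'}=r'_L\otimes\eta$, so $r'_L\in\CC\xi$. The component in $L_1\sx$ gives $r_L=a\xi+r'_L$. Hence $P_L=-\xi r_L$ is a multiple of $\xi^2$. As $\xi^2\neq0$ in $L$, we have $P_L=0$. Similarly, $P_{L'}=0$.

Now $P-c(Q-\ell)$ lies in $\CC\oplus U$ and vanishes in $\O$, so it is zero. Thus
\[
f(\sx)-g(\sz)-\lambda r+\rho r'=(\sx-\sz+c)(Q-\ell)
\]
in $\mathrm{Sym}(U)$. Since $\sx,\sz,\lambda,\rho$ are linearly independent, we may set $\lambda=\rho=0$ and $\sz=\sx+c$. We obtain $f(\sx)=g(\sx+c)$.
\end{proof}

We will also use the following fact from linear algebra.

\begin{lemma}[\cite{Got}]\label{lem_incl}
Let $i\le j\le N-i$. Suppose that a complex function on the $i$-subsets of an $N$-set sums to zero over the $i$-subsets of every $j$-subset. Then the function is zero.
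\end{lemma}

\section{The Hessenberg variety $X_{p,q}$}\label{sec_hess}

\subsection{The moment graph and its faces}

For $p,q\ge0$ and $n=p+q+3$, let $X=X_{p,q}$ be the variety defined by the Hessenberg space in Theorem \ref{main}. We take $s$ diagonal. Then $X$ consists of the flags $V_\bullet$ in $\CC^n$ with $sV_a\subseteq V_{a+1}$ for $a\ne p+1$ and $sV_{p+1}\subseteq V_{p+3}$.

We regard $w\in\SS_n$ as a word with the \emph{letter} $w(a)$ in \emph{position} $a$. The \emph{edges} are the pairs of positions $(a,a+1)$ and the pair $(p+1,p+3)$. By \cite{GKM,Tym}, $H_T^\ast(X)$ is the ring of functions $f\colon\SS_n\to\CC[t_1,\dots,t_n]$ such that
\[
f(w)\equiv f(w\cdot(a\,b))\pmod{t_{w(a)}-t_{w(b)}}\quad\text{for all $w$ and all edges $(a,b)$}.
\]
Its quotient by $(t_1,\dots,t_n)$ is $H^\ast(X)$. The dot action is $(v\cdot f)(w)=v(f(v^{-1}w))$. The classes $x_a(w)=t_{w(a)}$ are invariant.

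A \emph{left set} is a set $A\subset[n]$ with $1\le|A|\le p$, and a \emph{right set} is a set $B\subset[n]$ with $1\le|B|\le q$. For $a=|A|$ and $b=|B|$, define
\begin{align*}
\lambda_A(w)&=\begin{cases}x_a(w)-x_{a+1}(w)&\text{if the first $a$ letters of $w$ form $A$},\\0&\text{otherwise},\end{cases}\\
\rho_B(w)&=\begin{cases}x_{n-b+1}(w)-x_{n-b}(w)&\text{if the last $b$ letters of $w$ form $B$},\\0&\text{otherwise}.\end{cases}
\end{align*}
Up to sign, these are the classes of the divisors
\[
D_A=\{V_a=\CC^A\}\quad\text{and}\quad D^B=\{V_{n-b}=\CC^{[n]\setminus B}\}.
\]
A \emph{face} is a nonempty intersection of such divisors. Its left sets form a chain, as do its right sets. Let $A_0$ and $B_0$ be its largest left and right sets, or $\emptyset$ if there are none. The face is then the product of $X_{p-|A_0|,q-|B_0|}$ and some permutohedral varieties. We write $\Perm(E)$ for the permutohedral variety on a set $E$ of letters, and $w\in D$ if the fixed point $w$ lies in $D$.

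Reversing words and exchanging the letters $1$ and $2$ identifies $H^\ast(X_{p,q})$ with $H^\ast(X_{q,p})$, and exchanges left and right. So each statement below has a \emph{mirror image}, which we use freely.

Put $\lambda_\emptyset=-x_1$ and $\rho_\emptyset=-x_n$. Part (1) of the next lemma can also be extracted from \cite{AMS}.

\begin{lemma}\label{lem_deg1}
\begin{enumerate}
\item The classes $\lambda_A$ and $\rho_B$ with $0\le|A|\le p$ and $0\le|B|\le q$ form a basis of $H^2(X)$.
\item Suppose that $\ell=\sum c_A\lambda_A+\sum c^B\rho_B$ restricts to zero in $H^2(D)$, where $D$ is a face with largest sets $A_0$ and $B_0$. Then $c_A=0$ whenever $A\supseteq A_0$ and $A\cap B_0=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(2) There are constants $d_k$ with $\ell(w)=\sum_kd_kt_k$ for all $w\in D$. The variable $t_{w(p+2)}$ does not occur in $\ell(w)$. Hence $d_k=0$ for $k\notin A_0\cup B_0$. Choose $w\in D$ whose first letters form $A$, and let $A(a)$ be the set of its first $a$ letters. The coefficient of $t_{w(a)}$ in $\ell(w)$ is $c_{A(a)}-c_{A(a-1)}$ for $a\le p$, and is $-c_{A(p)}$ for $a=p+1$. These coefficients vanish for $a>|A|$, so $c_A=0$.

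(1) The classes are independent, by (2) and its mirror image with $D=X$. By \cite{MPS}, $\dim H^2(X)$ is the number of $w$ for which exactly one edge $(a,b)$ has $w(a)>w(b)$. The edge $(a,a+1)$ with $a\le p$ contributes $\binom na-1$, and $(p+1,p+2)$ contributes $p+1$. The mirror edges contribute similarly, and $(p+1,p+3)$ contributes nothing. The total is the number of listed classes.
\end{proof}

\subsection{The ring of invariants}

The simple reflections are conjugate, so we take $K=\{1\}$ and put $R=H^\ast(X)^{s_1}$. Since $s_1$ fixes the top class, $R$ is a Poincar\'e duality algebra.

Letters other than $1$ and $2$ are \emph{ordinary}. A set is \emph{separating} if it contains exactly one of $1$ and $2$. A left set is \emph{normalized} if it contains $1$ whenever it contains $2$. A right set is \emph{normalized} if it contains $2$ whenever it contains $1$. A face is normalized if all of its sets are.

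For normalized $A$ and $B$, let $\sigma_A$ and $\tau_B$ be the sums of the $\langle s_1\rangle$-orbits of $\lambda_A$ and $\rho_B$. We call these the \emph{boundary classes}. They agree with $\lambda_A$ and $\rho_B$ on the words in which $1$ precedes $2$. Two boundary classes are \emph{disjoint} if the divisors of their normalized sets are disjoint, and then their product is zero. Otherwise they \emph{meet}.

Given a normalized face $D$, let $\pi_D$ be the product of its boundary classes. If no set of $D$ is separating, then $\pi_D=\pm[D]$, and we put $R_D=H^\ast(D)^{s_1}$. Otherwise $\pi_D=\pm([D]+s_1[D])$, and we put $R_D=H^\ast(D)$. Call a word \emph{admissible} if $1$ precedes $2$ in it, or the positions of $1$ and $2$ form an edge.

\begin{lemma}\label{lem_res}
Let $D$ be a normalized face. The restriction $R\to R_D$ is surjective, with kernel $\Ann(\pi_D)$. The dimension of $R_D$ is the number of admissible words in $D$.
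\end{lemma}

\begin{proof}
Fix any total order on the letters, and consider the resulting Bruhat order. The closures of the Bia{\l}ynicki-Birula cells give, for each $w$, an equivariant class supported on $\{v\ge w\}$ (see \cite{CHL}). Its value at $w$ is the product of the labels joining $w$ to smaller vertices of the moment graph. By induction on $w$, a function on a lower set of the Bruhat order that satisfies the congruences extends to a class on $X$. For a suitable order, the words in $D$ form a lower set. So $H^\ast(X)\to H^\ast(D)$ is surjective. Averaging gives the surjectivity of $R\to R_D$ when no set of $D$ is separating.

It remains, by symmetry, to prove surjectivity for $D=D_A$ with $A$ separating. Order the letters so that $A\setminus\{1\}$ comes first, followed by $1$ and then $2$. The words in $D_A\cup D_{s_1A}$ form a lower set. The only congruences between its two parts relate $w$ and $s_1w$ modulo $t_1-t_2$. Thus for $f\in H_T^\ast(D_A)$, the pair $(f,s_1\cdot f)$ extends to $X$. Averaging gives an invariant extension of $f$.

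For $r,r'\in R$, the integral $\int_Xrr'\pi_D$ is a fixed nonzero multiple of $\int_Drr'$. The description of the kernel follows from Poincar\'e duality in $R$ and $R_D$.

The dimension formula is clear if $D$ has a separating set. Otherwise $s_1$ acts on one factor of $D$, which is a regular semisimple Hessenberg variety. By \cite{BroCho}, its invariants have the same dimension as the cohomology of the corresponding regular Hessenberg variety. By \cite{Pre}, the latter is paved by affine cells indexed by the admissible words.
\end{proof}

In particular, distinct boundary classes that meet have nonzero product.

We need a few more classes of degree one. Summing over left sets, put
\begin{gather*}
y_k=x_1-\sum_{A\not\ni k}\lambda_A\quad(k\in[n]),\qquad y_+=x_1-\sum_{A\cap\{1,2\}=\emptyset}\lambda_A,\\
y_0=\tfrac12(y_1+y_2),\qquad y_-=2y_0-y_+ .
\end{gather*}
Define $z_k,z_+,z_0,z_-$ in the same way from $x_n$ and the $\rho_B$. All of these classes lie in $R$, except those indexed by $1$ or $2$.

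If $k$ is among the first $p+1$ letters of $w$, then $y_k(w)=t_k$. Moreover, $(y_+,y_-)$ equals $(y_1,y_2)$ on words in which $1$ precedes $2$, and equals $(y_2,y_1)$ on the others. Therefore, in $R$,
\begin{equation}\label{eq_rel}
\begin{aligned}
\sigma_Ay_k&=0&&\text{if $k\in A$ is ordinary},\\
\sigma_Ay_0&=0&&\text{if $\{1,2\}\subseteq A$},\\
\sigma_Ay_+&=0&&\text{if $A$ is separating}.
\end{aligned}
\end{equation}
The difference $y_+-y_-$ is the sum of the $\sigma_A$ with $A$ separating. Hence $y_+^2=y_+y_-=y_1y_2$, and so $y_0y_+=y_1y_2$.

If $q=0$, then one of any three letters is among the first $p+1$. So, for distinct letters $i,j,l$ and ordinary $k$,
\begin{equation}\label{eq_cubic}
y_iy_jy_l=0\quad\text{and}\quad y_0y_+y_k=0\qquad\text{in }H^\ast(X_{p,0}).
\end{equation}

\subsection{A divisibility criterion}

The next lemma uses the map to projective space studied by Abreu and Nigro in \cite{AN}.

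\begin{lemma}\label{lem_ker}
Let $Z$ be a regular semisimple Hessenberg variety of flags in $\CC^N$, and let $Z_l=\{V_{N-1}=\CC^{[N]\setminus\{l\}}\}\subset Z$. The kernel of multiplication by $x_N$ on $H^\ast(Z)$ is the sum of the images of the Gysin maps $H^\ast(Z_l)\to H^\ast(Z)$.
\end{lemma}

\begin{proof}
The map $\varphi\colon Z\to\PP^{N-1}$, $V_\bullet\mapsto V_{N-1}$, is torus equivariant, and $x_N$ is the pullback of a hyperplane class up to sign. The torus orbits in $\PP^{N-1}$ have connected stabilizers and linear closures. By the decomposition theorem \cite{BBD}, $R\varphi_\ast\CC$ is therefore a sum of shifted constant sheaves on coordinate subspaces.

In the cohomology of each summand, the classes vanishing at all fixed points are exactly the multiples of the hyperplane class. The fibers of $\varphi$ over the fixed points are the $Z_l$, which are smooth Hessenberg varieties. So $x_NH^\ast(Z)$ is the kernel of $H^\ast(Z)\to\bigoplus_lH^\ast(Z_l)$. Now take orthogonal complements.
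\end{proof}

\begin{proposition}\label{prop_div}
Let $p\ge3$, let $k$ be a letter, and let $e\in H^\ast(X_{p,1})$ be homogeneous of degree at most $3$. Assume that $x_{p+4}e=0$. Assume also that $e$ restricts to zero on $D^{\{l\}}$ for all $l\ne k$, and on $D_C$ for all $C$ with $k\in C$ and $|C|=p$. Then $e$ is a multiple of $\rho_{\{k\}}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_ker}, $e$ is a sum of Gysin images of classes $e_l$ on the pairwise disjoint divisors $D^{\{l\}}\cong X_{p,0}$. Each $e_l$ has degree at most $2$. Since restriction to $D^{\{k\}}$ is surjective, every Gysin image from this divisor is a multiple of $\rho_{\{k\}}$.

Let $l\neq k$. The normal class of $D^{\{l\}}$ is $\pm x_{p+3}$, so $x_{p+3}e_l=0$. We apply Lemma \ref{lem_ker} to $D^{\{l\}}$. The subvarieties occurring there are the permutohedral varieties $G_{jl}$ whose words end in $jl$. They have codimension $2$ in $D^{\{l\}}$. So $e_l$ is a linear combination of their classes.

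The varieties $G_{jl}$ and $G_{lj}$ are two fibers of the projection to $\PP^1$ of
\[
\{V_{p+2}=\CC^{[p+4]\setminus\{j,l\}}\}\cong\Perm([p+4]\setminus\{j,l\})\times\PP^1 .
\]
So they have the same class in $X_{p,1}$. Thus, modulo $\rho_{\{k\}}$,
\[
e\equiv\sum_{\{j,l\}\not\ni k}c_{\{j,l\}}[G_{jl}].
\]

Let $k\in C$ and $|C|=p$. Then $\lambda_Ce=0$ and $\lambda_C\rho_{\{k\}}=0$. The intersection $G_{jl}\cap D_C$ is $\Perm(C)\times\PP^1$ if $j,l\notin C$, and is empty otherwise. Integrating against $\lambda_Cx_1^{p-1}x_{p+1}$, we find that the $c_{\{j,l\}}$ sum to zero over the pairs in the complement of $C$. This complement is an arbitrary $4$-subset of the $p+3$ letters other than $k$. By Lemma \ref{lem_incl}, all $c_{\{j,l\}}$ vanish.
\end{proof}

\section{A partitioned weight polytope}\label{sec_poly}

In this section $q=0$ and $p\ge1$. We describe $H^\ast(X_{p,0})^{s_1}$ by the method of \cite{HMSS}, applied to a weight that is not regular.

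Let $P\subset\RR^{p+3}$ be the convex hull of the permutations of $(p+1,p,\dots,1,0,0)$, and write $\mu_k$ for the coordinates. This polytope is simple. It has a facet $\{\mu_k=0\}$ for each letter $k$, and a facet $F_A$ for each left set $A$, on which $\sum_{k\in A}\mu_k$ is maximal. Put
\[
P^+=P\cap\{\mu_1\ge\mu_2\}.
\]

An edge of $P$ exchanges two coordinates that differ by one. So the vertices of $P^+$ are of three kinds: vertices of $P$ with $\mu_1>\mu_2$, vertices of $P$ with $\mu_1=\mu_2=0$, and midpoints of edges exchanging $\mu_1$ and $\mu_2$. We list the facets of $P^+$ with their inward normals, and assign a class to each. Here $e_J=\sum_{k\in J}e_k$.
\[
\begin{array}{l|l|l}
\text{facet}&\text{normal}&\text{class}\\ \hline
F_A\cap P^+,\ A\text{ normalized}&e_{[p+3]\setminus A}&\sigma_A\\
\{\mu_k=0\},\ k\text{ ordinary}&e_k&y_k\\
\{\mu_2=0\}&e_2&2y_0\\
\{\mu_1=\mu_2\}&e_1-e_2&y_+
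\end{array}
\]
Every vertex lies on exactly $p+2$ of these, so $P^+$ is simple.

Let $H(P^+)$ be the cohomology ring of its toric orbifold. By \cite[Theorem 10.8 and Remark 10.9]{Dan}, it is generated by the facets. The relations are the linear ones given by the normals, and the products of facets with empty intersection. It is a Poincar\'e duality algebra, and the dimension of the ideal generated by the class of a face is the number of vertices of that face.

\begin{proposition}\label{prop_poly}
The table defines a homomorphism $H(P^+)\to H^\ast(X_{p,0})^{s_1}$, which makes $H^\ast(X_{p,0})^{s_1}$ a free module with basis $1,x_{p+3}$. The ring $H^\ast(X_{p,0})^{s_1}$ is generated in degree one, and its ideal of relations is generated in degrees at most $3$.
\end{proposition}

\begin{proof}
For each letter $k$, the sum of the classes in the table, weighted by the $k$-th coordinates of the normals, is $x_1$. So the linear relations hold.

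Consider the following sets of facets:
\begin{enumerate}
\item $F_A$ and $F_{A'}$ with $A$ and $A'$ incomparable;
\item the pairs whose classes appear in \eqref{eq_rel};
\item three facets $\{\mu_k=0\}$;
\item $\{\mu_1=\mu_2\}$, $\{\mu_2=0\}$ and $\{\mu_k=0\}$ with $k$ ordinary.
\end{enumerate}
Each has empty intersection. We claim that a set of facets containing none of them has a common point. If it omits $\{\mu_1=\mu_2\}$, a suitable vertex of $P$ will do. If it contains both $\{\mu_1=\mu_2\}$ and $\{\mu_2=0\}$, take a suitable vertex with $\mu_1=\mu_2=0$. In the remaining case, the facets other than $\{\mu_1=\mu_2\}$ cut out a nonempty $s_1$-stable face of $P$, and we take its barycenter. So (1)--(4) generate the monomial relations. These hold in $H^\ast(X_{p,0})$, by disjointness, \eqref{eq_rel} and \eqref{eq_cubic}.

The classes $x_1,\dots,x_{p+1}$ lie in the image of $H(P^+)$. Eliminating $x_{p+2}$ from $\sum x_a=\sum x_a^2=0$ gives a monic quadratic relation $Q(x_{p+3})=0$ with coefficients in $H(P^+)$. We obtain a homomorphism
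\[
H(P^+)[x_{p+3}]/(Q)\longrightarrow H^\ast(X_{p,0})^{s_1},
\]
whose source is a Poincar\'e duality algebra with top degree $p+3$.

Take a complete chain $A_1\subset\dots\subset A_p$ of normalized left sets, and ordinary letters $i,j\notin A_p$. The chain defines a face isomorphic to the flag variety of $\CC^3$. On it, $y_iy_jx_{p+3}$ restricts to $x_{p+1}^2x_{p+3}\ne0$. By Lemma \ref{lem_res}, our homomorphism is nonzero in top degree, so it is injective.

Finally, attach to each word the vertex of $P$ whose coordinates, read along the word, are $p+1,\dots,1,0,0$. If this vertex lies outside $P^+$ and the word is admissible, replace the vertex by its average with its $s_1$-image. This gives a two-to-one map from the admissible words onto the vertices of $P^+$. So the two rings have the same dimension. The last assertion follows from the presentation.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

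Let $p,q\ge8$, and suppose that $\wR$ is a reduced deformation of $R=H^\ast(X_{p,q})^{s_1}$. In this section all left sets, right sets and faces are normalized.

\subsection{Lifting the quadratic relations}

A boundary class is \emph{large} if its set has at least four elements. A family of boundary classes is \emph{connected} if it is connected under the relation of meeting.

\begin{lemma}\label{lem_conn}
The large classes disjoint from a given boundary class form a nonempty connected family. So do the large classes $\sigma_A$ occurring in any one line of \eqref{eq_rel}, with $k$ fixed.
\end{lemma}

\begin{proof}
Let the given class be $\sigma_A$. Consider the right sets of size four that intersect $A$. The union of two of these is a right set intersecting $A$, as $q\ge8$. Every large right set intersecting $A$ contains one of them. So does the complement of any left set incomparable with $A$. This proves the first claim.

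For the second, each set in question contains one of the same kind of size four. The union of two such sets is again a left set of that kind.
\end{proof}

\begin{proposition}\label{prop_lift}
There are lifts of the boundary classes, of $y_0,y_+,z_0,z_+$, and of $y_k,z_k$ for ordinary $k$, with the following properties.
\begin{enumerate}
\item If $\beta$ and $\gamma$ are disjoint boundary classes and $\beta$ is large, then $\tilde\beta\tilde\gamma=0$.
\item The relations \eqref{eq_rel} and their mirror images hold for the lifts whenever the boundary class is large.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with arbitrary lifts. If $\beta,\gamma\in R_1$ and $\beta\gamma=0$, then $\tilde\beta\tilde\gamma\in F_1$. Let $\ell(\beta,\gamma)\in R_1$ be its class. If also $\beta\delta=0$, then associativity gives
\begin{equation}\label{eq_syz}
\delta\,\ell(\beta,\gamma)=\gamma\,\ell(\beta,\delta).
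\end{equation}

\smallskip\noindent\emph{Step 1: if $\beta$ and $\gamma$ are large and disjoint, then $\ell(\beta,\gamma)\in\CC\beta+\CC\gamma$.}

Suppose that $\delta$ is disjoint from $\beta$ and $\epsilon$ is disjoint from $\gamma$. Then \eqref{eq_syz} gives $\delta\epsilon\,\ell(\beta,\gamma)=0$. If $\delta$ and $\epsilon$ are distinct and meet, Lemma \ref{lem_res} shows that $\ell(\beta,\gamma)$ restricts to zero on the face that they define.

Let $A'$ be empty, or a left set whose class is neither $\beta$ nor $\gamma$. For each of $\beta$ and $\gamma$, we choose a letter as follows.
\begin{enumerate}
\item[(a)] If the class is $\sigma_A$ with $A\subsetneq A'$, choose a letter in $A'\setminus A$.
\item[(b)] If it is $\sigma_A$ with $A\not\subseteq A'$, choose a letter in $A\setminus A'$.
\item[(c)] If it is $\tau_B$, choose a letter outside $A'\cup B$.
\end{enumerate}
There is a word $w$ that begins with the letters of $A'$, has $1$ before $2$, has the letters chosen in (a) among its first three, and has those chosen in (b) and (c) among its last three. Indeed, at each end we must place at most two chosen letters, and possibly one more letter from $\{1,2\}$.

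In case (a), the sets of the first three and the first four letters of $w$ give classes disjoint from the given class. In cases (b) and (c), the sets of the last three and the last four letters do. So we may take $\delta$ of size three and $\epsilon$ of size four from among these. They define a face containing $w$. Its left sets lie in $A'$, and its right sets avoid $A'$. By Lemma \ref{lem_deg1}, $\lambda_{A'}$ does not occur in $\ell(\beta,\gamma)$. Together with the mirror argument, this completes Step 1.

\smallskip\noindent\emph{Step 2: lifts of the large classes.}

Write $\ell(\beta,\gamma)=c(\beta,\gamma)\gamma+c(\gamma,\beta)\beta$. If $\gamma$ and $\delta$ are large and disjoint from $\beta$, then \eqref{eq_syz} reads $(c(\beta,\gamma)-c(\beta,\delta))\gamma\delta=0$. By Lemma \ref{lem_conn}, $c(\beta,\gamma)$ depends only on $\beta$. Subtracting this constant from each $\tilde\beta$, we arrange that $\ell(\beta,\gamma)=0$ for all large disjoint $\beta$ and $\gamma$.

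\smallskip\noindent\emph{Step 3: if $\beta$ is large and $y\in R_1$ satisfies $\beta y=0$, then $y$ has a unique lift $y^\beta$ with $\tilde\beta y^\beta=0$.}

By \eqref{eq_syz} and Step 2, we have $\delta\,\ell(\beta,y)=0$ for every large $\delta$ disjoint from $\beta$. Using the classes of size four from Step 1, we see that $\ell(\beta,y)\in\CC\beta$. So there is a unique lift $y^\beta$ for which $\tilde\beta y^\beta$ is a constant $c$.

Choose a large $\delta$ that is disjoint from $\beta$ and is not a multiple of $y$. Then $\tilde\beta\tilde\delta$ is a constant $c'$, and $c\tilde\delta=c'y^\beta$. Hence $c=0$. In particular, $\gamma^\beta=\tilde\gamma$ when $\gamma$ is large and disjoint from $\beta$.

\smallskip
Finally, let $\beta$ and $\beta'$ be distinct large classes that meet and that both annihilate $y$. The constant $y^\beta-y^{\beta'}$ annihilates $\tilde\beta\tilde\beta'\ne0$, so it vanishes. By Lemma \ref{lem_conn}, each class in the statement has one lift that works for all the required $\beta$.
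\end{proof}

Fix lifts $\tilde x_1$ and $\tilde x_n$, and put $\tilde y_-=2\tilde y_0-\tilde y_+$ and $\tilde z_-=2\tilde z_0-\tilde z_+$. Define constants $u_\pm,v_\pm$, and $u_k,v_k$ for ordinary $k$, by
\begin{equation}\label{eq_const}
\begin{aligned}
\tilde y_k&=\tilde x_1-\sum_{A\not\ni k}\tilde\sigma_A-u_k,&\qquad
\tilde z_k&=\tilde x_n-\sum_{B\not\ni k}\tilde\tau_B-v_k,\\
\tilde y_+&=\tilde x_1-\sum_{A\not\ni 1}\tilde\sigma_A-u_+,&
\tilde z_+&=\tilde x_n-\sum_{B\not\ni 2}\tilde\tau_B-v_+,\\
\tilde y_-&=\tilde x_1-\sum_{A\not\ni 2}\tilde\sigma_A-u_-,&
\tilde z_-&=\tilde x_n-\sum_{B\not\ni 1}\tilde\tau_B-v_-.
\end{aligned}
\end{equation}
Put $u_0=(u_++u_-)/2$ and $v_0=(v_++v_-)/2$.

\begin{lemma}\label{lem_distinct}
We have $u_+\ne u_-$, and $u_k\ne u_l$ for distinct ordinary $k$ and $l$.
\end{lemma}

\begin{proof}
Let $A$ consist of four ordinary letters other than $k$ and $l$, and put
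\[
e=\tilde\sigma_A\tilde\sigma_{A\cup\{k\}}\tilde\sigma_{A\cup\{k,l\}}.
\]
Then $e\ne0$ by Lemma \ref{lem_res}. By Proposition \ref{prop_lift} and \eqref{eq_const},
\[
0=e(\tilde y_k-\tilde y_l)=e(\tilde\sigma_{A\cup\{k\}}-u_k+u_l).
\]
If $u_k=u_l$, then $e^2=0$, which is impossible in a reduced ring. The same argument applies to $\tilde\sigma_A\tilde\sigma_{A\cup\{1\}}\tilde\sigma_{A\cup\{1,2\}}$, which is annihilated by $\tilde y_+$ and $\tilde y_-$.
\end{proof}

\subsection{Restricting the deformation to faces}

For a face $D$, let $\tilde\pi_D$ be the product of the lifts of its boundary classes. Put $\wR_D=\wR/\Ann(\tilde\pi_D)$, with the quotient filtration. We call $D$ \emph{flat} if $\wR_D$ is a deformation of $R_D$.

\begin{lemma}\label{lem_flat}
Let $4\le a\le p-1$. Lemma \ref{lem_split} applies to $\wR$ and the elements
\begin{align*}
&\tilde\sigma_A&&(|A|=a),\\
&\tilde\sigma_{A'}\tilde\sigma_{A'\cup\{1,2\}}\tilde y_+&&(|A'|=a-1,\ A'\cap\{1,2\}=\emptyset).
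\end{align*}
In particular, $D_A$ is flat when $|A|=a$.
\end{lemma}

\begin{proof}
The pairwise products vanish by Proposition \ref{prop_lift}. The face $D_{A'}\cap D_{A'\cup\{1,2\}}$ has a factor $\PP^1$, and $s_1$ acts trivially on its cohomology. On this face $y_+$ restricts to $x_a$, which generates $H^2(\PP^1)$. By Lemma \ref{lem_res}, the dimension of $R\sigma_{A'}\sigma_{A'\cup\{1,2\}}y_+$ is thus the number of words that begin with the letters of $A'$ and continue with $2,1$. As $A'$ varies, these are exactly the admissible words that lie in no normalized $D_A$ with $|A|=a$. So the dimensions add up to $\dim R$.
\end{proof}

This argument is not available for sets of maximal size, and we use Proposition \ref{prop_div} instead. Let $\O_D\subseteq\wR_D$ be the subalgebra generated by $F_1$, filtered by the powers of $F_1$. If a polynomial in $F_1$ annihilates $\tilde\pi_D$, then its leading form annihilates $\pi_D$. So, when $R_D$ is generated in degree one, there is a surjection $\gr\O_D\to R_D$.

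\begin{lemma}\label{lem_top}
If $B$ consists of $q$ ordinary letters, then $\O_{D^B}$ is a reduced deformation of $R_{D^B}$.
\end{lemma}

\begin{proof}
Let $k\in B$, and put $D'=D^{B\setminus\{k\}}$ and $D(k)=D'\cap D^B$. Then
\[
D'\cong X_{p,1}\times\Perm(B\setminus\{k\}),\qquad D(k)\cong X_{p,0}\times\Perm(B\setminus\{k\}).
\]
The face $D'$ is flat, by the mirror image of Lemma \ref{lem_flat}. The cohomology ring of a permutohedral variety has generators of degree one and quadratic relations. So, by Proposition \ref{prop_poly}, $R_{D(k)}$ is a quotient of $\mathrm{Sym}(R_1)$ by relations of degree at most $3$.

Let $g$ be such a relation, of degree $j$, and let $\tilde g$ be a polynomial in $F_1$ with leading form $g$. Then $\tilde g\tilde\tau_B\in F_j\wR_{D'}$. Suppose that this element is nonzero, with symbol $e$. By Proposition \ref{prop_lift}, $e$ is annihilated by $z_k$ and by every boundary class disjoint from $\tau_B$. By Lemma \ref{lem_res} and invariance, $e$ restricts to zero on the corresponding divisors of $D'$ and on their $s_1$-images. On $D'$, the class $z_k$ differs from $x_{p+4}$ by a sum of boundary classes disjoint from $\tau_B$. Hence $x_{p+4}e=0$.

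Expand $e$ in a homogeneous basis of $H^\ast(\Perm(B\setminus\{k\}))$, and apply Proposition \ref{prop_div} to each coefficient. We find that $e=e'\tau_B$, and by averaging we may assume that $e'$ is invariant. Only the restriction of $e'$ to $D(k)$ matters, so we may take $e'$ to be a polynomial in $R_1$, of degree less than $j$. Subtracting a lift of $e'$ from $\tilde g$ lowers the filtration degree of $\tilde g\tilde\tau_B$. After finitely many steps, $\tilde g\tilde\tau_B=0$ in $\wR_{D'}$.

Thus every defining relation of $R_{D(k)}$ holds in $\gr\O_{D(k)}$, and $\dim\O_{D(k)}\le\dim R_{D(k)}$.

Among the elements in the mirror image of Lemma \ref{lem_flat} with $a=q-1$, all but the $\tilde\tau_{B\setminus\{k\}}$ annihilate $\tilde\tau_B$. So $\O_{D^B}$ embeds in $\prod_{k\in B}\O_{D(k)}$, and
\[
\dim\O_{D^B}\le\sum_{k\in B}\dim R_{D(k)}=\dim R_{D^B}.
\]
Therefore the surjection $\gr\O_{D^B}\to R_{D^B}$ is an isomorphism.
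\end{proof}

\subsection{The cubic relations}

Let $[n]=C\sqcup M\sqcup B$ with $|C|=p$, $|M|=3$ and $|B|=q$. The face $D_C\cap D^B$ is the product of $\Perm(C)$, the flag variety of $\CC^M$, and $\Perm(B)$. The elements
\[
\sx=\tilde x_1-\sum_A\tilde\sigma_A\quad\text{and}\quad\sz=\tilde x_n-\sum_{B'}\tilde\tau_{B'}
\]
lift the generators $x_{p+1}$ and $x_{p+3}$ of the cohomology ring $\Phi$ of the middle factor. On this face, $\sigma_C=x_p-x_{p+1}$ and $\tau_B=x_{p+4}-x_{p+3}$. The first and last variables on a permutohedral variety with at least three letters have nonzero squares. So we will be able to apply Lemma \ref{lem_cubics} with
\[
\xi=x_p,\qquad\eta=x_{p+4},\qquad\lambda=\tilde\sigma_C,\qquad\rho=\tilde\tau_B.
\]
Note that in $\wR_{D_C\cap D^B}$ we have $\tilde\sigma_A=0$ unless $A\subseteq C$, and $\tilde\tau_{B'}=0$ unless $B'\subseteq B$.

We first put both $1$ and $2$ in $M$.

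\begin{proposition}\label{prop_both}
For every ordinary $k$, the multiset $\{v_k,v_0,v_+\}$ is a translate of $\{u_k,u_0,u_+\}$.
\end{proposition}

\begin{proof}
Take $M=\{1,2,k\}$, and work first in $\O_{D^B}$. Consider the elements $\tilde\sigma_{C'}$ with $|C'|=p$ and $C'\cap B=\emptyset$, together with
\[
\tilde\omega_A=\tilde\sigma_A\tilde y_+\tilde y_i\tilde y_j,\qquad\text{where }[n]\setminus B=A\sqcup\{1,2,i,j\}.
\]
Their pairwise products vanish by Proposition \ref{prop_lift}. Their classes correspond to faces of $P^+$, and these faces partition its vertices. Indeed, a vertex lying on no facet $F_{C'}$ is the midpoint of an edge on which $\{\mu_1,\mu_2\}=\{1,2\}$ at the endpoints. So it lies on exactly one of the faces given by the $\omega_A$. By Proposition \ref{prop_poly} and Lemma \ref{lem_top}, Lemma \ref{lem_split} applies.

The element $\tilde y_0\tilde y_+\tilde y_i\tilde y_j$ is annihilated by all $\tilde\sigma_{C'}$, and by all $\tilde\omega_{A'}$ with $A'\ne A$. It lies in $F_3$ by \eqref{eq_cubic}, while $\omega_A$ has degree four. So it is zero by Lemma \ref{lem_split}(2). Hence $\tilde y_0\tilde\omega_A=0$ for every $A$.

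It follows that $\tilde y_k\tilde y_0\tilde y_+$ is annihilated by all the $\tilde\omega_A$. It is also annihilated by all $\tilde\sigma_{C'}$ with $C'\neq C$, and it lies in $F_2$ by \eqref{eq_cubic}. So it lies in $\tilde\sigma_CF_1$.

By Lemma \ref{lem_split}(3), $\O_{D_C\cap D^B}$ is a deformation of $R_{D_C\cap D^B}$. This ring is $H^\ast(\Perm(C))\otimes\Phi\otimes H^\ast(\Perm(B))$, since the dot action on $\Phi$ is trivial. By \eqref{eq_const}, the relation just found and its mirror image become
\begin{align*}
(\sx-u_k)(\sx-u_0)(\sx-u_+)&\in\tilde\sigma_CF_1,\\
(\sz-v_k)(\sz-v_0)(\sz-v_+)&\in\tilde\tau_BF_1
\end{align*}
in $\O_{D_C\cap D^B}$. Now apply Lemma \ref{lem_cubics}.
\end{proof}

Next we move one of the letters $1$ and $2$ far away from $M$.

\begin{proposition}\label{prop_one}
There is a constant $c$ such that $v_+=u_-+c$, $v_-=u_++c$, and $v_k=u_k+c$ for all $k\ge6$.
\end{proposition}

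\begin{proof}
Let $E=\{1,3,4,5\}$. By Lemma \ref{lem_flat}, $D_E$ is flat. On $D_E$ we have $y_2=y_-$ and $z_2=z_+$. Accordingly, in this proof we write
\[
\tilde y_2=\tilde y_-,\qquad u_2=u_-,\qquad\tilde z_2=\tilde z_+,\qquad v_2=v_+.
\]
In $\wR_{D_E}$ we have $\tilde y_+=0$, so $\tilde y_2=2\tilde y_0$. Hence, for every letter $i\notin E$, Proposition \ref{prop_lift} gives the following in $\wR_{D_E}$. We have $\tilde\sigma_C\tilde y_i=0$ when $i\in C$ and $E\subset C$. We have $\tilde\tau_B\tilde z_i=0$ when $i\in B$, $|B|=q$ and $B\cap E=\emptyset$.

All words in $D_E$ are admissible. They are partitioned by the faces $D_E\cap D_C$ with $|C|=p$, and also by the faces $D_E\cap D^B$ with $|B|=q$. So Lemma \ref{lem_split} applies to the $\tilde\sigma_C$ and to the $\tilde\tau_B$, successively in either order. All these faces and their intersections are therefore flat.

Let $M$ be any three letters outside $E$, and choose $C\supset E$ and $B$ with $[n]=C\sqcup M\sqcup B$. In $\wR_{D_E\cap D^B}$, the product $\prod_{i\in M}\tilde y_i$ lies in $F_2$ by \eqref{eq_cubic}. It is annihilated by every $\tilde\sigma_{C'}$ with $|C'|=p$ and $C'\ne C$. So it lies in $\tilde\sigma_CF_1$. In the same way, $\prod_{i\in M}\tilde z_i\in\tilde\tau_BF_1$ in $\wR_{D_E\cap D_C}$.

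In $\wR_{D_E\cap D_C\cap D^B}$, these products are $\prod_{i\in M}(\sx-u_i)$ and $\prod_{i\in M}(\sz-v_i)$. As $|C\setminus E|\ge3$, Lemma \ref{lem_cubics} applies. It shows that $\{v_i\}_{i\in M}$ is a translate of $\{u_i\}_{i\in M}$.

In particular, the numbers $(v_i-v_j)^2-(u_i-u_j)^2$ sum to zero over the pairs in every such $M$. By Lemma \ref{lem_incl}, they all vanish. Polarizing, we get
\[
(v_i-v_6)(v_j-v_6)=(u_i-u_6)(u_j-u_6)\quad\text{for all }i,j\notin E.
\]
Since $u_7\ne u_6$, there is a sign $\varepsilon$ with $v_i-v_6=\varepsilon(u_i-u_6)$ for all $i\notin E$.

Suppose that $\varepsilon=-1$. For each $k\ge8$, the three distinct numbers $u_6,u_7,u_k$ then form a translate of their negatives. So they form an arithmetic progression in some order. This leaves only three possible values for $u_k$, contrary to Lemma \ref{lem_distinct}.

So $\varepsilon=1$. With $c=v_6-u_6$, we obtain $v_+=u_-+c$, and $v_k=u_k+c$ for $k\ge6$. The mirror argument, with the right set $\{2,3,4,5\}$, gives $v_-=u_++c$.
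\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop_one}, we also have $v_0=u_0+c$. So Proposition \ref{prop_both} says that, for every $k\ge6$,
\[
\{u_k,u_0,u_-\}\quad\text{is a translate of}\quad\{u_k,u_0,u_+\}.
\]
Compare the sums of the squares of the pairwise differences. As $u_0$ is the midpoint of $u_+$ and $u_-$, we get $(u_k-u_+)^2=(u_k-u_-)^2$, that is,
\[
(u_+-u_-)(u_k-u_0)=0.
\]
Hence $u_+=u_-$ or $u_6=u_7$. Both contradict Lemma \ref{lem_distinct}.
\end{proof}

\begin{remark}
The same failure occurs in types $B_n$, $C_n$ and $D_n$ with $n\ge19$, if one allows disconnected Hessenberg varieties. Take the Hessenberg space whose negative roots are those of Theorem \ref{main} in the standard subsystem $A_{n-1}$. The moment graph of $X_{p,q}$ is then an $s_1$-stable component of the moment graph, so $R$ is a direct factor of the ring of invariants. The corresponding idempotent lies in $F_0$ of any deformation, and cuts out a deformation of $R$.
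\end{remark}

\section{Open questions}\label{sec_open}

\subsection{Other Hessenberg spaces and subgroups}
Our proof uses both the many ordinary letters and the long paths on the two sides of the triangle $p+1,p+2,p+3$. Some hypothesis on $K$ is needed, since a reduced deformation exists when $W_K$ is trivial or is all of $\SS_n$.

\begin{question}
For which pairs $(\h,K)$ does $H^\ast(\Hess(s,\h))^{W_K}$ have a reduced deformation? What is the smallest rank in which it can fail to have one?
\end{question}

\subsection{Regular nilpotent Hessenberg varieties}
When $W_K=W$, the ring of invariants in type $A$ is a complete intersection \cite{AHHM}, so the syzygy argument of Proposition \ref{prop_lift} gives no rigidity. The known model comes from a circle action, whose weights at a fixed point are all proportional.

\begin{question}
Is $H^\ast(\Hess(s,\h))^{W}$ always the cohomology ring of a moment graph whose labels at each vertex are pairwise linearly independent?
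\end{question}

\end{document}
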